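\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Cof}{\mathcal{C}\mathit{of}}
\newcommand{\Fib}{\mathcal{F}\mathit{ib}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\ModCat}{\mathrm{ModCat}}
\newcommand{\ModFib}{\mathrm{ModFib}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\Id}{\mathrm{Id}}
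\newcommand{\lrar}{\longrightarrow}
\newcommand{\vphi}{\varphi}

\title{A short proof of the Grothendieck correspondence for model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Harpaz and Prasma, the Grothendieck construction identifies proper relative diagrams of model categories indexed by $\M$ with \textbf{model fibrations} over $\M$, and it yields a model category whenever $\M$ is one. We give a short proof. Both directions of the correspondence come from a single bijection for weak factorization systems, and the two-out-of-three property is read off from one triangle in one fiber. We also show by an example that the total category need not inherit functorial factorizations, so that this convention of the original paper has to be adjusted.
\end{abstract}

\tableofcontents

\section{Introduction}

A diagram of categories $\F:\M\lrar\Cat$ can be packaged, with no loss of information, as one coCartesian fibration $\int_\M\F\lrar\M$, its \textbf{Grothendieck construction}. Harpaz and Prasma carried this correspondence over to model categories. Let $\M$ be any category with chosen subcategories of weak equivalences, cofibrations and fibrations. Their main theorem~\cite[Theorem 5.0.10]{HP} says that $\F\mapsto\int_\M\F$ is an equivalence of $(2,1)$-categories from \textbf{proper relative} diagrams of model categories to \textbf{model fibrations} over $\M$. If $\M$ is a model category, then so is $\int_\M\F$~\cite[Theorem 3.0.12]{HP}.

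In this note we reprove both statements (Theorems~\ref{t:equiv} and~\ref{t:integral}). The method is to push sources forward and pull targets back until the question lies in a single fiber. It is applied at two main points.

First, a lifting problem with a prescribed solution in the base is a lifting problem in a fiber. The two classes of a relative weak factorization system determine each other by lifting, so such systems are in \textbf{bijection} with compatible families of weak factorization systems on the fibers (Proposition~\ref{p:wfs}). Read in one direction, this bijection constructs the factorization systems on $\int_\M\F$. Read in the other, it shows that the transition functors of a model fibration are Quillen, identifies its cofibrations and fibrations, and gives properness. The converse half of the correspondence then needs no further lifting argument.

Second, a composable pair $X\to Y\to Z$ lying over weak equivalences $f,g$ gives a composable pair
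$$ f_!QX\lrar Y\lrar g^*RZ $$
in the \textbf{middle fiber}, where $Q$ and $R$ denote cofibrant and fibrant replacement. Each of the three maps in the first triangle is a weak equivalence exactly when its counterpart in the second one is. This proves all cases of two-out-of-three at once, and $Y$ is never replaced (Lemma~\ref{l:triangle}).

One convention calls for care. In~\cite{HP} the factorizations of a model category are required to be functorial, while those of a model fibration are not. Proposition~\ref{p:example} shows that $\int_\M\F$ may have no functorial factorization even when $\M$ and all the $\F(A)$ have them. Hence this clause has to be removed from the conclusion of the existence theorem, and in the correspondence it has to be imposed on the fibers on both sides or on neither. We prove the correspondence in both forms. In every other respect the statements are those of~\cite{HP}.

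\subsection{Relation to earlier work}
Model structures on bifibred categories go back to Roig~\cite{Ro} and Stanculescu~\cite{St}. The gluing of weak factorization systems on the base and the fibers is due to Stanculescu, and the factorization used below is the one found there and in~\cite{HP}.

In~\cite{HP} the axioms are checked one by one over a model category, with a case distinction and changes of cofibrant replacement for two-out-of-three. The relative statement is obtained by inspecting that proof, and the converse uses two more lifting arguments~\cite[Lemmas 5.0.11 and 5.0.14]{HP}. Those arguments solve lifting problems in $\M$, whereas ours need no lifting axiom in the base. We take from~\cite{HP} all the definitions, the symmetry~\eqref{e:sym}, and the two short applications of two-out-of-three in the converse. All of these arguments are given in full.

Cagne and Melli\`es~\cite{CM} found necessary and sufficient conditions for gluing model structures along a bifibration, namely homotopical conservativity and a homotopical Beck--Chevalley condition. Their theorem also covers diagrams which are not relative, and it recovers the existence theorem of~\cite{HP}. It needs a model structure on the base, so it does not give the correspondence in general. They also show that the cofibrations and fibrations of the total category are determined by the base and the fibers. Proposition~\ref{p:wfs} combines relative forms of this uniqueness and of Stanculescu's gluing. Passage from a total model structure to the fibers is studied further in~\cite{BDW}. No result of these papers is assumed here. Apart from elementary facts on model categories, we quote only the classical Grothendieck correspondence.

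\subsection{Organization}
In \S\ref{s:prelim} we fix notation and prove three standard lemmas. In \S\ref{s:integral} we carry out the two reductions described above and obtain the integral model structure. The correspondence is proved in \S\ref{s:model-fib}. The example in \S\ref{s:example} explains the convention on factorizations and is not used in the proofs.

\section{Preliminaries}\label{s:prelim}

Functors with values in a $2$-category are understood to be pseudo-functors.

\subsection{The Grothendieck construction}
Let $\pi:\N\lrar\M$ be a functor. We write $\N_A$ for the fiber over an object $A$, and $\N_f(X,Y)$ for the set of maps $X\to Y$ over a map $f$. A map over an identity is \textbf{vertical}.

We use the classical correspondence in the following form (see~\cite[Expos\'e VI]{SGA1}, \cite[Theorem 10.6.16]{JY} and~\cite[Lemma 9.1.2]{Ja}). The construction $\int_\M$ is an equivalence from the $2$-category of functors $\M\lrar\Cat$, pseudo-natural transformations and modifications to the $2$-category of coCartesian fibrations, functors over $\M$ preserving coCartesian maps, and vertical natural transformations. The fiber of $\int_\M\F$ over $A$ is $\F(A)$. The fibration is \textbf{biCartesian}, i.e.\ also Cartesian, exactly when every $f_!=\F(f)$ has a right adjoint $f^*$.

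Let $\pi$ be biCartesian, let $A\xrightarrow{f}B\xrightarrow{u}C\xrightarrow{g}D$ be maps in $\M$, and let $X\in\N_A$, $Y\in\N_D$. By their universal properties, composing with the coCartesian map $X\to f_!X$ and the Cartesian map $g^*Y\to Y$ is a bijection
\begin{equation}\label{e:key}
\N_u(f_!X,g^*Y)\;\cong\;\N_{guf}(X,Y).
\end{equation}
In particular a map $\vphi:X\to Y$ over $f$ corresponds to two vertical maps
$$ \vphi^\sharp:f_!X\lrar Y,\qquad \vphi^\flat:X\lrar f^*Y, $$
which are adjoint to each other. We lift identities to identities, so that $\vphi^\sharp=\vphi=\vphi^\flat$ when $\vphi$ is vertical. Passing to opposite categories exchanges $\sharp$ and $\flat$.

An \textbf{adjunction over $\M$} is an adjunction between functors over $\M$ whose unit and counit are vertical.

\begin{lem}\label{l:adj}
Let $\N,\N'$ be biCartesian over $\M$, and let $\Phi:\N\lrar\N'$ be a functor over $\M$ preserving coCartesian maps. If each $\Phi_B:\N_B\lrar\N'_B$ has a right adjoint $\Psi_B$, then these extend to a right adjoint $\Psi$ over $\M$, and $\Psi$ preserves Cartesian maps.
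\end{lem}
\begin{proof}
For $f:A\to B$ and $Y\in\N'_B$, the counit $\Phi\Psi_BY\to Y$ induces a bijection
$$ \N_f(X,\Psi_BY)\cong\N_B(f_!X,\Psi_BY)\cong\N'_B(\Phi f_!X,Y)\cong\N'_f(\Phi X,Y). $$
This gives $\Psi$. The map $\Psi g^*Y\to\Psi Y$ is Cartesian because
\[ \N_u(X,\Psi g^*Y)\cong\N'_u(\Phi X,g^*Y)\cong\N'_{gu}(\Phi X,Y)\cong\N_{gu}(X,\Psi Y).\qedhere \]
\end{proof}

\subsection{Relative limits and colimits}
The functor $\pi$ is \textbf{cocomplete} if, for each small diagram $\delta:\I\lrar\N$ and each cocone $\theta$ on $\pi\delta$, the category of cocones on $\delta$ over $\theta$ and vertical maps between them has an initial object. It is \textbf{bicomplete} if the dual condition holds as well.

\begin{lem}\label{l:colim}
A biCartesian fibration $\pi:\N\lrar\M$ is bicomplete if and only if its fibers are. If $\pi$ and $\M$ are bicomplete, then so is $\N$.
\end{lem}
\begin{proof}
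For constant $\theta$ the definition asks for colimits in a fiber. Conversely, let $\theta$ have vertex $B$ and let $Z$ be the colimit of the diagram $i\mapsto(\theta_i)_!\delta(i)$ in $\N_B$. For $u:B\to\pi Y$, the bijection~\eqref{e:key} gives
$$ \N_u(Z,Y)\cong\lim_i\N_B\big((\theta_i)_!\delta(i),u^*Y\big)\cong\lim_i\N_{u\theta_i}(\delta(i),Y), $$
which is the set of cocones over $u\theta$ with vertex $Y$. The case $u=\Id$ shows that $\pi$ is cocomplete. If $\theta$ is a colimit cocone, the union over all $u$ shows that $Z$ is a colimit of $\delta$. Limits are dual.
\end{proof}

\subsection{Model categories}
A \textbf{weak factorization system} is a pair $(\LL,\RR)$ of classes of maps, closed under retracts, such that $\LL$ has the left lifting property against $\RR$ and every map is a map in $\LL$ followed by a map in $\RR$. Each class is then characterized by lifting against the other.

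Following~\cite{HP}, a \textbf{pre-model category} is a category with three subcategories $\W,\Cof,\Fib$ containing all objects, subject to no axioms. Maps in $\Cof\cap\W$ and $\Fib\cap\W$ are called trivial. An adjunction is \textbf{Quillen} if the left adjoint preserves $\Cof$ and $\Cof\cap\W$, and the right adjoint preserves $\Fib$ and $\Fib\cap\W$. A \textbf{model category} is a bicomplete pre-model category in which $\W$ satisfies two-out-of-three, and $(\Cof\cap\W,\Fib)$ and $(\Cof,\Fib\cap\W)$ are weak factorization systems. This agrees with the usual definition by a lemma of Joyal and Tierney~\cite[Proposition 7.8]{JT}, whose proof we recall.

\begin{lem}
In a model category, $\W$ is closed under retracts.
\end{lem}
\begin{proof}
Let $\vphi:X\to Y$ be a retract of $w:X'\to Y'$ in $\W$. Write $\vphi=pj$ with $j:X\to Z$ a trivial cofibration and $p$ a fibration. Then $X'\to X'\sqcup_XZ$ is a trivial cofibration, so $X'\sqcup_XZ\to Y'$ is in $\W$, and $p$ is a retract of this last map. We may therefore assume that $\vphi$ is a fibration. Write $w=qk$ with $k$ a trivial cofibration and $q$ a fibration, necessarily trivial. The retraction gives a square from $k$ to $\vphi$, and a lift in it exhibits $\vphi$ as a retract of $q$.
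\end{proof}

Model categories, Quillen adjunctions and natural isomorphisms of left adjoints form a $(2,1)$-category $\ModCat$. (Such an isomorphism determines its mate between the right adjoints.) A Quillen adjunction $f_!\dashv f^*$ is a \textbf{Quillen equivalence} if, for $X$ cofibrant and $Y$ fibrant, a map $f_!X\to Y$ is a weak equivalence exactly when its adjoint is. Equivalently, the derived unit and counit are weak equivalences~\cite[Proposition 1.3.13]{Ho}.

\section{The integral model structure}\label{s:integral}

\subsection{Relative weak factorization systems}
Fix a biCartesian fibration $\pi:\N\lrar\M$. For maps $\vphi,\psi$ in $\N$, write $\vphi\perp\psi$ if, for every commutative square with left side $\vphi$ and right side $\psi$, each lift $u$ in the projected square is the image of a lift in the square itself.

Like the ordinary lifting property, this relation is stable under retracts and composition in either variable. For a retract of $\vphi$, precompose the square and $u$ with the retraction, and restrict the resulting lift. For a composite $\vphi'\vphi$, extend first along $\vphi$ over $u\circ\pi\vphi'$ and then along $\vphi'$ over $u$. The other variable is dual.

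\begin{lem}\label{l:lift}
Let $\vphi:X\to Y$ lie over $f:A\to B$, and let $\psi:Z\to T$ lie over $g:C\to D$. Then $\vphi\perp\psi$ if and only if, for every $u:B\to C$, the map $u_!(\vphi^\sharp)$ has the left lifting property against $\psi^\flat$ in $\N_C$. In particular, $\vphi\perp\psi$ if and only if $\vphi^\sharp\perp\psi$.
\end{lem}
\begin{proof}
For each $u$, the bijection~\eqref{e:key} identifies the two squares of sets
$$
\xymatrix@C=1pc{
\N_u(Y,Z)\ar[r]\ar[d] & \N_{gu}(Y,T)\ar[d] & \N_C(u_!Y,Z)\ar[r]\ar[d] & \N_C(u_!Y,g^*T)\ar[d]\\
\N_{uf}(X,Z)\ar[r] & \N_{guf}(X,T) & \N_C(u_!f_!X,Z)\ar[r] & \N_C(u_!f_!X,g^*T)
}$$
induced by $(\vphi,\psi)$ and by $(u_!(\vphi^\sharp),\psi^\flat)$. Each lifting property says that, for all $u$, the upper left corner of its square surjects onto the pullback of the other three.
\end{proof}

Now fix classes $\LL_\M,\RR_\M$ of maps in $\M$ which contain the identities.

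\begin{defn}[{\cite{HP}}]\label{d:wfs}
A \textbf{$\pi$-weak factorization system} relative to $(\LL_\M,\RR_\M)$ is a pair $(\LL,\RR)$ of classes of maps in $\N$, containing the identities and lying over $\LL_\M$ and $\RR_\M$ respectively, such that:
\begin{enumerate}
\item a retract of a map in $\LL$ is in $\LL$ if it lies over $\LL_\M$, and likewise for $\RR$;
\item for every $\vphi$, each $(\LL_\M,\RR_\M)$-factorization of $\pi\vphi$ is the image of an $(\LL,\RR)$-factorization of $\vphi$;
\item $\LL\perp\RR$.
\end{enumerate}
\end{defn}

Call a family of weak factorization systems $(\LL_A,\RR_A)$ on the fibers $\N_A$ \textbf{compatible} if $u_!\LL_B\subseteq\LL_C$ for every $u:B\to C$. By adjunction this is the same as $u^*\RR_C\subseteq\RR_B$, so the notion is self-dual.

\begin{pro}\label{p:wfs}
Restriction to the fibers is a bijection from $\pi$-weak factorization systems relative to $(\LL_\M,\RR_\M)$ to compatible families. Its inverse is given by
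\begin{equation}\label{e:classes}
\begin{aligned}
\LL&=\{\vphi:X\to Y\mid\pi\vphi\in\LL_\M,\ \vphi^\sharp\in\LL_{\pi Y}\},\\
\RR&=\{\vphi:X\to Y\mid\pi\vphi\in\RR_\M,\ \vphi^\flat\in\RR_{\pi X}\}.
\end{aligned}
\end{equation}
If $\LL_\M$ and $\RR_\M$ are closed under composition, then so are $\LL$ and $\RR$.
\end{pro}
\begin{proof}
Both directions pass through the formula
\begin{equation}\label{e:perp}
\LL=\{\vphi\mid\pi\vphi\in\LL_\M,\ \vphi\perp\RR\}.
\end{equation}
The corresponding assertions about $\RR$ follow by duality.

Let $(\LL,\RR)$ be a $\pi$-weak factorization system. The axioms, applied over identities, say that it restricts to a weak factorization system on each fiber. This family is compatible by axiom (3) and Lemma~\ref{l:lift}. Suppose that $\pi\vphi\in\LL_\M$ and $\vphi\perp\RR$. Factor $\vphi=\rho\lambda$ over $\Id\circ\pi\vphi$, with $\lambda\in\LL$ and $\rho\in\RR$. The square $\rho\lambda=\Id\circ\vphi$ has a lift over the identity, which makes $\vphi$ a retract of $\lambda$. So $\vphi\in\LL$, and~\eqref{e:perp} holds. Since $\vphi\perp\RR$ is equivalent to $\vphi^\sharp\perp\RR$, formula~\eqref{e:perp} implies~\eqref{e:classes}.

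Conversely, define $(\LL,\RR)$ from a compatible family by~\eqref{e:classes}. This pair restricts to the given family. By Lemma~\ref{l:lift}, a map $\vphi:X\to Y$ satisfies $\vphi\perp\RR$ exactly when $\vphi^\sharp\in\LL_{\pi Y}$: for ``if'' use compatibility, and for ``only if'' take $u=\Id$ and $\psi\in\RR_{\pi Y}$. So~\eqref{e:perp} holds, and it gives axioms (1) and (3) and the claim on composition. For (2), a map $X\to Y$ over $gf$ corresponds by~\eqref{e:key} to a vertical map $f_!X\to g^*Y$. Factor this in its fiber, through an object $Z$. The required factors are $X\to f_!X\to Z$ and $Z\to g^*Y\to Y$.
\end{proof}

\subsection{Weak equivalences}
Let $\M$ be a pre-model category.

\begin{defn}[{\cite{HP}}]
A functor $\F:\M\lrar\ModCat$ is \textbf{relative} if $f_!\dashv f^*$ is a Quillen equivalence for all $f\in\W_\M$. It is \textbf{proper} if $f_!$ preserves weak equivalences for every trivial cofibration $f$, and $f^*$ does so for every trivial fibration $f$.
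\end{defn}

For the rest of this section, $\F$ is proper and relative and $\pi:\N=\int_\M\F\lrar\M$ is the projection. The letters $q:QX\to X$ and $r:Y\to RY$ denote weak equivalences in the fibers, with $QX$ cofibrant and $RY$ fibrant there.

\begin{defn}[{\cite{HP}}]\label{d:integral}
The \textbf{integral structure} on $\N$ consists of the following classes. A map $\vphi:X\to Y$ over $f$ is in
\begin{enumerate}
\item $\W$ if $f\in\W_\M$ and $(\vphi q)^\sharp:f_!QX\to Y$ is a weak equivalence;
\item $\Cof$ if $f\in\Cof_\M$ and $\vphi^\sharp$ is a cofibration;
\item $\Fib$ if $f\in\Fib_\M$ and $\vphi^\flat$ is a fibration.
\end{enumerate}
\end{defn}

The maps $r\circ(\vphi q)^\sharp:f_!QX\to RY$ and $(r\vphi)^\flat\circ q:QX\to f^*RY$ are adjoint. Hence, for $f\in\W_\M$,
\begin{equation}\label{e:sym}
(\vphi q)^\sharp\text{ is a weak equivalence}\iff(r\vphi)^\flat\text{ is a weak equivalence}.
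\end{equation}
The left side does not involve $r$ and the right side does not involve $q$. So $\W$ depends on neither choice, and the definition is self-dual.

\begin{lem}\label{l:triangle}
Let $X\xrightarrow{\vphi}Y\xrightarrow{\psi}Z$ lie over maps $A\xrightarrow{f}B\xrightarrow{g}C$ in $\W_\M$. If two of $\vphi,\psi,\psi\vphi$ are in $\W$, then all three are.
\end{lem}
\begin{proof}
Consider the maps
$$ f_!QX\xrightarrow{\ \alpha=(\vphi q)^\sharp\ }Y\xrightarrow{\ \beta=(r\psi)^\flat\ }g^*RZ $$
in $\N_B$. By definition $\vphi\in\W$ if and only if $\alpha$ is a weak equivalence, and by~\eqref{e:sym} $\psi\in\W$ if and only if $\beta$ is one. The composite $\beta\alpha$ has cofibrant source and is adjoint to $r\circ(\psi\vphi q)^\sharp$ under the Quillen equivalence $g_!\dashv g^*$. So $\psi\vphi\in\W$ if and only if $\beta\alpha$ is a weak equivalence. Now apply two-out-of-three in $\N_B$.
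\end{proof}

\begin{lem}\label{l:systems}
The pairs $(\Cof\cap\W,\Fib)$ and $(\Cof,\Fib\cap\W)$ arise by~\eqref{e:classes} from the corresponding pairs in $\M$ and in the fibers. In particular, they are $\pi$-weak factorization systems.
\end{lem}
\begin{proof}
For $\Cof$ and $\Fib$ this is the definition. If $\vphi$ lies over a trivial cofibration $f$, then $f_!q$ is a weak equivalence by properness. As $(\vphi q)^\sharp=\vphi^\sharp\circ f_!q$, we have $\vphi\in\W$ exactly when $\vphi^\sharp$ is a weak equivalence. This settles $\Cof\cap\W$, and $\Fib\cap\W$ is dual. Both families are compatible since each $u_!$ is left Quillen, so Proposition~\ref{p:wfs} applies.
\end{proof}

\begin{thm}\label{t:integral}
If $\M$ is a model category and $\F:\M\lrar\ModCat$ is proper and relative, then the integral structure makes $\int_\M\F$ a model category.
\end{thm}
\begin{proof}
Bicompleteness is Lemma~\ref{l:colim}. For two-out-of-three, apply the axiom in $\M$ and then Lemma~\ref{l:triangle}. For each axiom of the two weak factorization systems, apply it in $\M$ and then use its relative form, given by Lemma~\ref{l:systems}.
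\end{proof}

\section{Model fibrations}\label{s:model-fib}

\begin{defn}[{\cite{HP}}]\label{d:model-fib}
A functor $\pi:\N\lrar\M$ between pre-model categories is a \textbf{model fibration} if:
\begin{enumerate}
\item[(F1)] $\pi$ is a bicomplete biCartesian fibration;
\item[(F2)] whenever two of $\vphi,\psi,\psi\vphi$ are in $\W_\N$ and the third lies over $\W_\M$, the third is in $\W_\N$;
\item[(F3)] $(\Cof_\N\cap\W_\N,\Fib_\N)$ and $(\Cof_\N,\Fib_\N\cap\W_\N)$ are $\pi$-weak factorization systems relative to the corresponding pairs in $\M$;
\item[(F4)] a coCartesian map over $\W_\M$ whose source is cofibrant in its fiber is in $\W_\N$, and so is a Cartesian map over $\W_\M$ whose target is fibrant in its fiber.
\end{enumerate}
In (F4) the fibers carry the classes restricted from $\N$. A \textbf{morphism} of model fibrations is a Quillen adjunction $\Phi\dashv\Psi$ over $\M$ in which $\Phi$ preserves coCartesian maps and $\Psi$ preserves Cartesian maps. With vertical natural isomorphisms of left adjoints as $2$-morphisms, we obtain a $(2,1)$-category $\ModFib(\M)$.
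\end{defn}

Let $\Fun_{\PR}(\M,\ModCat)$ be the $(2,1)$-category of proper relative functors, pseudo-natural transformations and modifications.

\begin{thm}\label{t:equiv}
For every pre-model category $\M$, the Grothendieck construction with its integral structure is an equivalence of $(2,1)$-categories
$$ \int_\M:\Fun_{\PR}(\M,\ModCat)\lrar\ModFib(\M). $$
It restricts to an equivalence between the functors whose values have functorial factorizations and the model fibrations whose fibers have them.
\end{thm}
\begin{proof}
The second assertion follows from the first, because the fibers of $\int_\M\F$ are the model categories $\F(A)$. We divide the first into three claims.

\begin{enumerate}
\item \textbf{$\int_\M\F\lrar\M$ is a model fibration.}

The three integral classes contain the identities, and are closed under composition by Lemma~\ref{l:triangle} and Proposition~\ref{p:wfs}. Axioms (F1), (F2) and (F3) are Lemmas~\ref{l:colim}, \ref{l:triangle} and~\ref{l:systems}. If $\vphi$ is coCartesian with cofibrant source, we may take $q=\Id$, and then $(\vphi q)^\sharp$ is invertible. This and its dual give (F4).

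\item \textbf{$\int_\M$ is essentially surjective.}

Let $\pi:\N\lrar\M$ be a model fibration, and identify the category $\N$ with $\int_\M\F$, where $\F(A)=\N_A$. By Lemma~\ref{l:colim}, (F2) and Proposition~\ref{p:wfs}, the fibers are model categories and the adjunctions $f_!\dashv f^*$ are Quillen.

Let $\vphi:X\to Y$ lie over $f\in\W_\M$, with $X$ cofibrant and $Y$ fibrant in their fibers. Then (F4) and (F2) give
$$ \vphi^\sharp\in\W_\N\iff\vphi\in\W_\N\iff\vphi^\flat\in\W_\N, $$
so $\F$ is relative. If $f$ is a trivial cofibration, then by~\eqref{e:classes} every coCartesian map $c_X:X\to f_!X$ is a trivial cofibration. For a vertical weak equivalence $w:X\to X'$ we have $f_!w\circ c_X=c_{X'}\circ w$, so $f_!w\in\W_\N$ by (F2). Together with its dual, this shows that $\F$ is proper.

The given structure on $\N$ and the integral structure of $\F$ both satisfy (F3), and they agree on the fibers. By Proposition~\ref{p:wfs} they have the same cofibrations, fibrations, trivial cofibrations and trivial fibrations. So the identity adjunction is an equivalence between them in $\ModFib(\M)$.

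\item \textbf{$\int_\M$ is an equivalence on groupoids of morphisms.}

On both sides the $2$-morphisms are isomorphisms of left adjoints. By the classical correspondence it is therefore enough to consider a functor $\Phi:\int_\M\F\lrar\int_\M\G$ over $\M$ preserving coCartesian maps, and to show that it is the left adjoint of a morphism of model fibrations exactly when every $\Phi_A$ is left Quillen. Necessity follows by restricting to the fibers. For sufficiency, Lemma~\ref{l:adj} provides a right adjoint $\Psi$ over $\M$ which preserves Cartesian maps. Then $(\Phi\vphi)^\sharp\cong\Phi(\vphi^\sharp)$ and $(\Psi\psi)^\flat\cong\Psi(\psi^\flat)$, so $\Phi\dashv\Psi$ is Quillen by~\eqref{e:classes}.\qedhere
\end{enumerate}
\end{proof}

\begin{rem}
In claim (2) the two structures also have the same weak equivalences over $\W_\M$. Indeed, for $\vphi$ over $\W_\M$, axioms (F2) and (F4) show that $\vphi$, $\vphi q$ and $(\vphi q)^\sharp$ are either all in $\W_\N$ or all outside it. So the theorem remains true if one adds $\pi(\W_\N)\subseteq\W_\M$ to Definition~\ref{d:model-fib}, and the two structures are then equal.
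\end{rem}

\section{An example}\label{s:example}

Functorial factorizations in different fibers need not be related to each other. The following example shows that it may be impossible to repair this. It rests on a counting argument in the spirit of Isbell's obstruction to concreteness~\cite{Is}. Sets and cardinals are small with respect to a fixed universe.

\begin{pro}\label{p:example}
There are a model category $\M$ and a proper relative functor $\F:\M\lrar\ModCat$ such that $\M$ and all $\F(A)$ are locally small and have functorial factorizations, but the integral model structure has no functorial factorization into a cofibration followed by a trivial fibration.
\end{pro}
\begin{proof}
An object $A$ of $\M$ is a set $A_\infty$ with maps of sets $p_\kappa:A_\kappa\to A_\infty$, one for each cardinal $\kappa$, which are bijective for all sufficiently large $\kappa$. Morphisms are compatible families of maps. This category is locally small and has small limits and colimits, computed componentwise. Let its weak equivalences be the isomorphisms, and let all maps be cofibrations and fibrations.

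Let $\Gamma A$ be the free groupoid on the following graph. The vertices are a root $o$ and the triples $(\kappa,i,a)$ with $i\in\kappa$ and $a\in A_\infty$. For each $i\in\kappa$ and $b\in A_\kappa$ there is an edge $o\to(\kappa,i,p_\kappa b)$. Large values of $\kappa$ only attach leaves to $o$, so $\Gamma A$ is essentially small.

Put $\F(A)=\Fun(\Gamma A,\Set)$, with $f^*$ given by restriction and $f_!$ by left Kan extension. In $\F(A)$ let all maps be weak equivalences, let the fibrations be the surjections, and let the cofibrations be the injections on whose complement all automorphism groups of $\Gamma A$ act freely. Such complements are the coproducts of representables. Hence this is a model structure, and $X\to Y$ factors functorially through $X\sqcup\coprod_vY(v)\times\Gamma A(v,-)$, where $v$ runs over one vertex in each component. Restriction preserves surjections, so $\F$ is a functor to $\ModCat$. It is proper and relative because all maps in the fibers are weak equivalences.

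Suppose that $\int_\M\F$ has a functorial factorization as in the statement. Apply it to the maps $\emptyset_A\to\ast_A$ from the initial to the terminal objects of the fibers. Trivial fibrations lie over isomorphisms, so after transport along these we obtain a section $A\mapsto Q_A$, $f\mapsto Q_f$ of the projection. All the sets $Q_A(v)$ are nonempty, and the automorphism groups of $\Gamma A$ act freely on them.

Let $1$ be the terminal object of $\M$, and choose $\kappa>|Q_1(o)|$. Let $P$ and $T$ be obtained from $1$ by changing its $\kappa$-component to the empty set and to a two-element set respectively. There are maps
$$ P\xrightarrow{\ u\ }1\overset{s}{\underset{t}{\rightrightarrows}}T,\qquad s\neq t,\quad su=tu. $$
For $i\in\kappa$ let $e_i:o\to v_i=(\kappa,i,\ast)$ be the edge of $\Gamma 1$. Choose $x_i\in Q_P(v_i)$ and put $y_i=e_i^{-1}Q_u(x_i)\in Q_1(o)$. Then
$$ s(e_i)\,Q_s(y_i)=Q_{su}(x_i)=Q_{tu}(x_i)=t(e_i)\,Q_t(y_i). $$
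By the choice of $\kappa$ we have $y_i=y_j$ for some $i\neq j$. The loops $t(e_i)^{-1}s(e_i)$ and $t(e_j)^{-1}s(e_j)$ are distinct in the free groupoid $\Gamma T$, and both carry $Q_s(y_i)$ to $Q_t(y_i)$. This contradicts the freeness of the action on $Q_T(o)$.
\end{proof}

\begin{rem}
The model category $\int_\M\F$ just constructed is itself a model fibration over the point. So if functoriality is required in $\ModCat$, it must also be required of the fibers of a model fibration, as in the last sentence of Theorem~\ref{t:equiv}.
\end{rem}

\end{document}
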